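\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,microtype}
\usepackage[letterpaper,margin=1.12in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\bb}{\mathbf b}
\newcommand{\Plo}{P_{\rm lo}}
\newcommand{\Phigh}{P_{\rm hi}}
\newcommand{\bk}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\title[Infinite cascades for cubic NLS: a short proof]{A short proof of infinite cascades for the defocusing cubic Schr\"odinger equation on the square torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
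\begin{document}
\begin{abstract}
X.~Chen recently proved that, for every \(s>1\), the defocusing cubic
Schr\"odinger equation on the square two-torus has solutions that start
arbitrarily small in \(H^s\) and whose \(H^s\) norm tends to infinity.
We give a much shorter proof, which treats all exponents at once. As in
Chen's construction, high frequencies interact along right triangles
through the harmonics of a one-dimensional solution. We displace these
frequencies by bounded horizontal offsets, so that different triangles use
harmonics whose spatial frequencies satisfy no short linear relation.
The resonances can then be tuned by Brouwer's theorem, without computing
any frequency shift, and a chain of successive rotations performs the transfer.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let \(\T^2\coloneqq(\R/2\pi\Z)^2\), with coordinates \((x,y)\) and
normalized measure. We study the equation
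\begin{equation}\label{eq:nls}
 i\partial_tu=-\Delta u+|u|^2u,\qquad u(0)=u_0,
\end{equation}
in the norms \(\|u\|_s^2\coloneqq\sum_{k\in\Z^2}\bk k^{2s}|\widehat u(k)|^2\),
where \(\bk k^2\coloneqq1+|k|^2\). For \(s>1\) its flow on \(H^s\) is global
and continuous \cite{Bourgain93}. Our purpose is a simpler proof of the
following theorem of Chen \cite[Theorem~1.1]{Chen}.

\begin{theorem}\label{thm:main}
Let \(1<s<\infty\) and \(\delta>0\). Equation \eqref{eq:nls} has a solution
with \(u_0\in H^s(\T^2)\), \(\|u_0\|_s\le\delta\), and
\[
 \lim_{t\to+\infty}\|u(t)\|_s=+\infty .
\]
\end{theorem}

The existence of unbounded orbits was a question of Bourgain
\cite{Bourgain00}. Growth by an arbitrary finite factor is due to
Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. It was made
quantitative by Guardia and Kaloshin \cite{GuardiaKaloshin}, and it occurs
near one-dimensional finite-gap tori as well \cite{GHHMP}. Unbounded
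orbits were found by Hani for modified cubic equations on \(\T^2\)
\cite{Hani}, and by Hani, Pausader, Tzvetkov and Visciglia on
\(\R\times\T^2\) \cite{HPTV}.

To our knowledge \cite{Chen} contains the only earlier proof of
Theorem~\ref{thm:main}. It consists of three constructions, for \(s<2\),
\(s=2\) and \(s>2\). The last two compute the second-order shift of the
high frequencies. They also use a high-order expansion of the
one-dimensional frequencies, averaging over slow angles, a count of stray
hyperbolic directions, and an \(\ell^2\) theory of the frequency map. For
\(s>2\) a Diophantine condition on the shape of a binary tree is added.
None of this is needed below. There is a single construction, and we
assume no result of \cite{Chen}. We do not treat the statements on the
rate of growth in \cite[Theorems~1.2 and~1.3]{Chen}.

The general plan is Chen's. It comprises the one-dimensional backgrounds,
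the right triangles driven by their harmonics, the auxiliary triangles that
give exponential convergence to a new background, and the gluing of
successive transfers in two norms. We also borrow several devices from
\cite{Chen}: private sites of polynomially small amplitude, a lattice of
index five, a flattened weight, the use of the third flow of the hierarchy,
and analytic continuation of a coefficient from the vacuum. A chain of
orthogonal frequencies appears earlier in Chabert's work on the linear
equation with a potential \cite{Chabert}. The new ingredients are the
offsets of Lemma~\ref{lem:offsets}, the harmonics of
Proposition~\ref{prop:harmonics} and the orbit of Lemma~\ref{lem:orbit}.

\subsection{Strategy of the proof}

A field independent of \(y\), or a frequency with \(k_y=0\), is called
\emph{axial}. The other frequencies are \emph{transverse}. A harmonic
\(e^{ibx-i\nu t}\) of an axial solution couples three waves resonantly when
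\begin{equation}\label{eq:resonance}
 k+k'=k''+(b,0),\qquad |k|^2+|k'|^2=|k''|^2+\nu .
\end{equation}
At frequencies of size \(R\gg1\) this makes \(k\) and \(k'\) nearly
perpendicular. We let one wave absorb many short perpendicular waves in
succession, and end on the axis. Squared lengths add, so for \(s>1\) the
final \(H^s\) norm greatly exceeds the initial one.

The waves have amplitude of order \(R^{-s}\), so the resonances must be
tuned very precisely, and each triangle needs its own parameter. This
creates near-resonances among the frequencies of the background. They are
harmful when they carry no spatial frequency, because they then modulate
the phases of the waves slowly. In \cite{Chen} all triangles have the same
\((b,\nu)\), and the difference of any two driving harmonics is of this kind.

We place the waves at \(Rv+(e_v,0)\), with generic integers \(e_v\)
independent of \(R\). The values of \(b\) then satisfy no short relation.
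Each driving harmonic has size \(\lambda\), a small negative power of
\(R\), so every harmful term carries a high power of \(\lambda\) and can be
neglected. The offsets also eliminate the stray hyperbolic directions. They
give \(\nu\ne b^2\) as well, and for such harmonics an explicit formula
proves nonvanishing.

Section~\ref{sec:chain} prepares the harmonics, the chain and its
finite-dimensional dynamics. Section~\ref{sec:insertion} constructs one
transfer in the full equation. Section~\ref{sec:limit} puts infinitely many
transfers on one trajectory.

\smallskip
\noindent\emph{Conventions.}
Fix \(s>1\), and put \(s_0\coloneqq(1+s)/2\) and \(p\coloneqq\lceil s\rceil\).
Multiplication by \(e^{2it\|u\|_0^2}\) turns \eqref{eq:nls} into
\begin{equation}\label{eq:gauged}
 i\partial_tu=-\Delta u+\mathsf N(u),\qquad
 \mathsf N(u)\coloneqq(|u|^2-2\|u\|_0^2)u .
\end{equation}
From now on ``solution'' refers to \eqref{eq:gauged}. We identify functions
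with their Fourier coefficients, and denote by \(P_0\) and \(P_\perp\) the
axial and transverse projections. The flow preserves Fourier support in
each lattice
\[
 \Gamma_m\coloneqq\{k\in\Z^2:\ k_x\equiv2k_y\ (\mathrm{mod}\ 5),\ k_y\in m\Z\}.
\]

\section{Axial harmonics and a chain of right triangles}\label{sec:chain}

\subsection{The axial flow}

We use the following facts about the equation on the circle, rescaled to
our period and coupling constant.
\begin{enumerate}
\item[(B1)] There is a canonical real analytic diffeomorphism
\(\Phi:L^2(\T)\to\ell^2(\Z)\), with inverse \(\Psi\), such that
\(\Phi(0)=0\) and \(D\Phi(0)\) is the Fourier transform. Put \(z=\Phi(U)\)
and \(I_n=|z_n|^2\). The mass and momentum are \(\sum I_n\) and
\(\sum nI_n\). The Hamiltonians of the cubic equation and of
\(U_t=U_{xxx}-3|U|^2U_x\) are real analytic functions of the actions \(I\)
alone. See \cite{GK}, \cite[Theorem~2.1]{KST2} and \cite[\S1]{KM}.
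\item[(B2)] For every integer \(j\ge1\), the maps \(\Phi-\mathrm{Id}\) and
\(\Psi-\mathrm{Id}\) are real analytic from \(H^j\) to \(H^{j+1}\)
\cite[Theorem~1.1 and Corollary~1.1]{KST1}.
\item[(B3)] Write \eqref{eq:gauged} for axial fields as
\(i\dot z_n=(n^2+\chi_n(I))z_n\). Then \(\chi_n=O(1/|n|)\), uniformly on
bounded subsets of \(H^2\) \cite[Theorem~1.3]{KST2}.
\end{enumerate}
Since \(\chi\) is a gradient, \(D\chi\) is symmetric. The resonant part of
\(\mathsf N\) on the circle is \(-|z_n|^2z_n\), so \(\chi(0)=0\) and
\(D\chi(0)=-\mathrm{Id}\).

For a finite set \(F\subset\Z\) and a \emph{label} \(l\in\Z^F\), put
\(b(l)\coloneqq\sum nl_n\) and \(\nu(l)\coloneqq\sum n^2l_n\). By (B1),
\(\Psi\) commutes with translations and constant phases. For actions
supported in \(F\) it follows that
\begin{equation}\label{eq:harmonics}
 \Psi(\sqrt Ie^{-i\phi})=\sum_{\sum l_n=1}c_l(I)e^{ib(l)x-il\cdot\phi},
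 \qquad c_l(I)=\gamma_l(I)\prod_{n\in F}I_n^{|l_n|/2}.
\end{equation}

\begin{lemma}\label{lem:analytic}
There are \(\varepsilon_0,C>0\), independent of \(F\), such that every
\(\chi_n\) and every \(\gamma_l\) extends holomorphically to
\(\{I\in\C^F:\|I\|_{\ell^1}<2\varepsilon_0\}\). On this ball \(\chi_n\) and
its partial derivatives of order one and two are bounded by \(C\), and
\(|\partial_{I_n}\chi_n+1|\le1/16\).
\end{lemma}
\begin{proof}
The maps \(\Phi,\Psi\) and the time-one map of the axial equation are real
analytic near zero in \(L^2\); for the last one this follows from the
contraction argument of \cite{Bourgain93}. Hence \(\Psi\) and
\(z\mapsto(e^{-i\chi_n}z_n)_n\) are bounded and holomorphic in
\((z,\bar z)\) on a complex \(\ell^2\) ball. We may assume \(n\in F\).
Dividing by \(z_n\) and using Cauchy's estimate, we bound \(e^{-i\chi_n}\)
on half of that ball, uniformly in \(n\) and \(F\). It equals one at zero,
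so its logarithm is bounded on a smaller ball. By rotation invariance, the
Taylor series of \(\chi_n\) and \(\gamma_l\) are power series in \(I\), and
they converge on an \(\ell^1\) ball. Shrinking it once more gives the
derivative bounds.
\end{proof}

In particular the \(\chi_n\) are uniformly Lipschitz in \(I\in\ell^1\) at
small mass. We call an axial solution \(V\) \emph{admissible} if its mass is
less than \(\varepsilon_0\) and its actions have finite nonempty support in
\(5\Z\). The torus of fields with the same actions is \(\mathcal T(V)\).

The next lemma is also a consequence of the path formula (H1) in
\cite{Chen}. In this case a Darboux transformation gives a direct proof.

\begin{lemma}\label{lem:vacuum}
If \(\sum l_n=1\), exactly one entry of \(l\) is negative, and
\(b(l)^2\ne\nu(l)\), then \(\gamma_l(0)\ne0\).
\end{lemma}
\begin{proof}
Let \(j\) be the site of the negative entry. In the Taylor series of
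\(\Psi\) and \(\overline\Psi\), keep the monomials in \(\bar z_j\) and
\((z_n)_{n\in F\setminus\{j\}}\). Call the resulting series \(U\) and
\(\widetilde U\). This substitution annihilates all actions. By (B1), when
\(z_n\) rotates with frequency \(n^2\), respectively \(n^3\), we have
\begin{equation}\label{eq:twoflows}
\begin{gathered}
 iU_t=-U_{xx}+U^2\widetilde U,\qquad
 -i\widetilde U_t=-\widetilde U_{xx}+\widetilde U^2U,\\
 \text{respectively}\qquad U_t=U_{xxx}-3U\widetilde UU_x .
\end{gathered}
\end{equation}
Combining these flows with translation and phase rotation shows that
\((e^{-ijx}U,e^{ijx}\widetilde U)\) satisfies the same equations with
\(n-j\) in place of \(n\). This shift preserves \(b^2-\nu\), so we may take
\(j=0\).

The equations \eqref{eq:twoflows} determine both series from their linear
terms. Consider a nonlinear monomial \(\bar z_0^{\,m}z_{n_1}\cdots z_{n_k}\),
and put \(b=\sum n_i\). Its divisor in \(\widetilde U\) is
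\(\sum n_i^2+b^2>0\). Its divisors in \(U\) are \(\sum n_i^2-b^2\) and
\(\sum n_i^3-b^3\), with \(k\ge2\). If the first vanishes, then
\(|n_i|<|b|\) for all \(i\), so \(|\sum n_i^3|<|b|^3\) and the second does not.

Put \(\theta\coloneqq1+\frac12\bar z_0\sum_{n\ne0}n^{-2}z_ne^{inx}\). Under
the two flows \(i\theta_t=-\theta_{xx}\) and \(\theta_t=\theta_{xxx}\).
Substitution shows that
\[
 \widetilde U=\frac{\bar z_0}\theta,\qquad
 U=-\frac{2\theta}{\bar z_0}(\log\theta)_{xx}
  =\sum_{n\ne0}z_ne^{inx}+\frac{2\theta_x^2}{\bar z_0\theta}
\]
solve \eqref{eq:twoflows}, and they have the right linear terms. Expand
\(1/\theta\) in a geometric series. The coefficient of
\(\bar z_0^{\,k-1}z_{n_1}\cdots z_{n_k}\) in \(U\) is then a nonzero multiple
of \(\sum_{i\ne i'}n_in_{i'}=b^2-\sum n_i^2\).
\end{proof}

We can now produce any finite list of harmonics, up to a common dilation.
The labels will have very large entries, so that a tiny change of the
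actions makes their time frequencies integers.

\begin{proposition}\label{prop:harmonics}
Let \(I^{\rm old}\) be the actions of an admissible solution, with support
\(F_0\). Let \((b_\alpha,\nu_\alpha)_{\alpha\in\A}\) be finitely many pairs
of integers with \(0<\nu_\alpha\ne b_\alpha^2\). There are a positive
\(\kappa\in5\Z\), a finite set \(F_0\subset F\subset5\Z\), distinct sites
\(n_\alpha\in F\), labels \(l_\alpha\in\Z^F\) with entry sum one, and
actions \(I^0\in[0,\infty)^F\) with the following properties.
\begin{enumerate}
\item \(I^0\) vanishes exactly at the sites \(n_\alpha\), and
\(\|\sqrt{I^0}-\sqrt{I^{\rm old}}\|_p\) is as small as we wish.
\item \(b(l_\alpha)=\kappa b_\alpha\) and \(\nu(l_\alpha)=\kappa^2\nu_\alpha\).
The entry of \(l_\alpha\) at \(n_{\alpha'}\) is \(\delta_{\alpha\alpha'}\).
\item \(l_\alpha\cdot\chi(I^0)=0\) and \(\gamma_{l_\alpha}(I^0)\ne0\).
\item The map \(\chi_F\coloneqq(\chi_n)_{n\in F}\) is a local diffeomorphism
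of \(\R^F\) at \(I^0\). The functions \(l_\alpha\cdot\chi\) and
\(I_{n_\alpha}\), \(\alpha\in\A\), have independent differentials there.
\end{enumerate}
\end{proposition}
\begin{proof}
For a plane wave of mass \(M\) at the site \(j\), linearization gives
\(\chi_{j+m}=\sqrt{m^4+2m^2M}-m^2-M<0\). So no \(\chi_n\) vanishes
identically on \(\R^{F_0}\). After a small change we may assume
\(\chi_n(I^{\rm old})\ne0\) for all \(n\).

\emph{New sites.}
By (B3) and Vitali's theorem, \(\chi_n\) and its derivatives tend to zero as
\(|n|\to\infty\), locally uniformly on each ball of
Lemma~\ref{lem:analytic}. Choose sites \(j_0\), \((j_\alpha)_{\alpha\in\A}\),
\(j_+>0\) and \(j_-<0\) in \(5\Z\), in this order, each of modulus much
larger than the preceding ones. We require that \(\chi_{j_0}\) and all
\(\chi_{j_\alpha}\) have the same sign at \(I^{\rm old}\). Let \(G\) be the
set of these sites and \(J\coloneqq\{j_0,j_+,j_-\}\). In
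\(\R^{F_0\cup G}\) consider the box
\[
 \|I_{F_0}\|_{\ell^1}\le\varepsilon_0,\qquad
 |I_j|\le\eta\quad(j\in J),\qquad |I_{j_\alpha}|\le10\eta ,
\]
where \(\eta>0\) is small and depends only on \(|\A|\). For widely
separated sites we have on this box
\begin{equation}\label{eq:box}
 \|\chi_G(I_{F_0},0)\|_{\ell^\infty}\le\eta,\qquad
 \|\partial_{I_G}\chi_G+\mathrm{Id}\|_{\ell^\infty\to\ell^\infty}\le1/8 .
\end{equation}
Indeed, at \(I_G=0\) the derivative of a later frequency in an earlier
action is as small as we wish, and \(D\chi\) is symmetric.
Lemma~\ref{lem:analytic} controls the diagonal and the dependence on \(I_G\).

At \(I^{\rm old}\), the number \(\chi_{j_\alpha}\) lies strictly between
\(0\) and \(\chi_{j_0}\), while \(j_\pm\) are remote and \(\chi_{j_\pm}\)
nearly zero. Hence \((j_\alpha,\chi_{j_\alpha})\) is interior to the
triangle with vertices \((j,\chi_j)\), \(j\in J\). This remains true at a
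nearby point \(I^1\) of the box that is positive on \(F_0\cup G\). Let
\(\theta_{\alpha j}>0\) be the barycentric coordinates there. Then
\(\sum_j\theta_{\alpha j}(j-j_\alpha)=0\), and
\(\Theta_\alpha\coloneqq\chi_{j_\alpha}-\sum_{j\in J}\theta_{\alpha j}\chi_j\)
vanishes at \(I^1\).

\emph{The labels.}
With \(\mathbf1_n\) denoting a unit sequence, we seek
\(l_\alpha=\mathbf1_{n_\alpha}+\sum_{j\in J}N_j(\mathbf1_j-\mathbf1_{j_\alpha})\).
The map
\[
 (N_j)_{j\in J}\longmapsto
 \Big(\sum N_j(j-j_\alpha),\ \sum N_j(j^2-j_\alpha^2)\Big)
\]
has rank two. So the image of \(\Z^J\) contains \(q\Z^2\), with one positive
\(q\in5\Z\) for all \(\alpha\). Fix distinct new sites \(n_\alpha\in q\Z\)
and let \(\kappa\to\infty\) in \(q\Z\). The map sends
\((\theta_{\alpha j})_j\) to \((0,\varsigma_\alpha)\), where
\(\varsigma_\alpha=\sum\theta_{\alpha j}(j-j_\alpha)^2>0\). We can therefore
satisfy (2) with positive integers
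\(N_j=\kappa^2\nu_\alpha\theta_{\alpha j}/\varsigma_\alpha+O(\kappa)\).
Lemma~\ref{lem:vacuum} gives \(\gamma_{l_\alpha}(0)\ne0\). Put
\(F\coloneqq F_0\cup G\cup\{n_\alpha\}_\alpha\).

\emph{Continuation from the vacuum.}
The functions \(\Theta^\kappa_\alpha\coloneqq
-\varsigma_\alpha\,l_\alpha\cdot\chi/(\kappa^2\nu_\alpha)\) converge to
\(\Theta_\alpha\) in \(C^1\) on the box. Fix \(I_{F_0}\) and \(I_J\). By
\eqref{eq:box}, the map
\((I_{j_\alpha})_\alpha\mapsto(I_{j_\alpha}+\Theta_\alpha)_\alpha\) is
\(\frac14\)-Lipschitz and has norm at most \(5\eta\) at zero. For large
\(\kappa\), the common zeros of the \(\Theta_\alpha^\kappa\) in the box thus
form an analytic graph over the convex set of the \((I_{F_0},I_J)\). The
graph contains the origin and passes as close to \(I^1\) as we wish. Along
it the Jacobian of \((l_\alpha\cdot\chi)_\alpha\) in the \(I_{j_\alpha}\) is
invertible. The analytic function
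\(\det D\chi_F\prod_\alpha\gamma_{l_\alpha}\) is nonzero at the origin, hence
on a dense subset of the graph. Take \(I^0\) in this subset near \(I^1\).
\end{proof}

\subsection{The chain and its offsets}

A \emph{right triangle} is a triple \((v,v';v'')\) of nonzero vectors with
\(v\cdot v'=0\) and \(v+v'=v''\).

\begin{proposition}\label{prop:chain}
For every \(\varepsilon>0\) there are \(d\ge2\) and a set \(\V\subset\Gamma_1\)
of distinct vertices \(v_j,q_j,q_j^*,a_j\), forming the set \(\A\) of right
triangles
\[
 \alpha_j=(v_{j-1},q_j;v_j)\quad(1\le j\le d),\qquad
 \alpha_j^*=(q_j,q_j^*;a_j)\quad(1\le j<d),
\]
with the following properties.
\begin{enumerate}
\item The root \(v_d=(P,0)\), \(P>0\), and the \(a_j\) are axial. The other
vertices have \(5\nmid v_y\). All vertices have \(v_x\ne0\), and
\(|v'_x|<|v''_x|\) for each \((v,v';v'')\in\A\).
\item A right triangle with two members in \(\V\) belongs to \(\A\), up to
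the order of its legs.
\item \(|v_0|^{2s}+\sum_j|q_j|^{2s}\le\varepsilon P^{2s}\).
\end{enumerate}
\end{proposition}
\begin{proof}
Identify \(\R^2\) with \(\C\). Starting from \(v_d=1\), put
\[
 v_{j-1}\coloneqq\frac{v_j}{1+it_j},\qquad q_j\coloneqq it_jv_{j-1},\qquad
 a_j\coloneqq\frac{|q_j|^2}{\operatorname{Re}q_j},\qquad q_j^*\coloneqq a_j-q_j .
\]
The \(t_j\) are rational, with \(t<|t_j|<2t\) for a small \(t>0\). Choose
their signs so that \(|\arg v_j|\le2t\) throughout. Then
\(|q_j|<\operatorname{Re}v_j\). Also \(q_j\) and \(q_j^*\) have real parts
of the same sign. This gives the inequality in (1). By Pythagoras,
\(\sum|q_j|^{2s}\le(2t)^{2s-2}\), and \(|v_0|^2\le(1+t^2)^{-d}\). So (3) holds
for small \(t\) and large \(d\).

We require \(t_d\equiv2\pmod{25}\) and \(t_j\equiv1\pmod5\) for \(j<d\).
Such rationals, with denominator prime to five, are dense. Modulo five,
\(\Gamma_1\) is a line on which \(i\) acts as multiplication by two and
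\(|v|^2\) vanishes. Now \(5v_{d-1}\equiv1-2i\) is a nonzero point of this
line. Hence so are all \(5v_{j-1}\) and \(5q_j\), while \(5a_j\equiv0\) and
\(5q_j^*\equiv-5q_j\). Multiplication by a common denominator \(P\) with
\(5\mid P\) and \(25\nmid P\) completes (1).

Two vertices \(u,v\) lie in a right triangle only if
\(u\cdot v\in\{0,|u|^2,|v|^2\}\). Inside one triangle, only the evident
relations of this kind hold. Choose the \(t_j\) in decreasing order. For
\(j<d\) write \(v_j=(X,Y)\), so that \(XY\ne0\). In terms of the slope
\(\varsigma\) of \(q_j\), which is a M\"obius function of \(t_j\),
\[
 a_j=(X+\varsigma Y,0),\qquad
 q_j^*=\frac{\varsigma(X+\varsigma Y)}{1+\varsigma^2}(\varsigma,-1).
\]
For an earlier vertex \(u\), the relations confine \(v\) to two lines,
neither of them horizontal, or to the circle with diameter \([0,u]\). As
\(\varsigma\) varies, \(v_{j-1}\) and \(q_j\) describe the circle with
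diameter \([0,v_j]\), and \(a_j\) describes the axis. The point \(q_j^*\)
describes an unbounded curve lying in no line. So only the intended
relations with \(u=v_j\) hold identically. For the remaining new pairs
\((v_{j-1},q_j^*)\) and \((v_{j-1},a_j)\), let \(\varsigma\to\infty\). Then
\(v_{j-1}\to(X,0)\) and the other point escapes horizontally, so no relation
holds identically. Excluding finitely many values of each \(t_j\) gives (2)
and the distinctness of the vertices.
\end{proof}

Given integer \emph{offsets} \((e_v)_{v\in\V}\) and an integer \(R\), put
\begin{equation}\label{eq:marked}
 k_v\coloneqq Rv+(e_v,0),\qquad
 b_\alpha\coloneqq e_v+e_{v'}-e_{v''},\qquad
 \nu_\alpha\coloneqq e_v^2+e_{v'}^2-e_{v''}^2
\end{equation}
for \(\alpha=(v,v';v'')\in\A\).

\begin{lemma}\label{lem:offsets}
For every \(N\) there are offsets such that they, and all their positive
integer multiples, have the following properties.
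\begin{enumerate}
\item For \(\alpha=(v,v';v'')\) and all \(R\), the frequencies
\(k_v,k_{v'},k_{v''}\) satisfy \eqref{eq:resonance} with
\((b_\alpha,\nu_\alpha)\). Moreover \(0<\nu_\alpha\ne b_\alpha^2\).
\item \(\sum m_\alpha b_\alpha\ne0\) for all integers with
\(0<\sum|m_\alpha|\le N\).
\item The following holds for \(R\) outside a set of density zero. Suppose
that \(a\in\V\) is axial, that \(k,k'\in\Z\times R\Z\) are transverse, and
that \(k,k',k_a\) satisfy \eqref{eq:resonance} with \((b_\alpha,\nu_\alpha)\).
Then \(\alpha=(v,v';a)\), and \(\{k,k'\}\) is \(\{k_v,k_{v'}\}\) or its
reflection in the axis.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the triangles as \(\alpha_1,\alpha_1^*,\alpha_2,\dots,\alpha_d\). In
each of them \(v'\) and \(v''\) appear for the first time. Put \(e_{v_0}=0\),
regard the \(e_{v'}\) as free variables, and define
\[
 e_{v''}\coloneqq(v_xe_v+v'_xe_{v'})/v''_x .
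\]
This is exactly the condition for \eqref{eq:resonance} to hold for all
\(R\). It gives
\[
 \varrho_\alpha\coloneqq b_\alpha^2-\nu_\alpha
   =-2v_xv'_x(e_v-e_{v'})^2/(v''_x)^2,\qquad
 \partial b_\alpha/\partial e_{v'}=v_x/v''_x .
\]
So each \(\varrho_\alpha\) is a nonzero polynomial in the free variables, and
the linear forms \(b_\alpha\) are independent. Since \(|v'_x|<|v''_x|\), all
\(\nu_\alpha\) are positive if each free variable is much larger than the
preceding ones. Hence they are positive on a nonempty open cone.

In (3), write \(k_y=Rq\). The two equations give
\[
 (k_x-k'_x)^2=(Ra_x+e_a-b_\alpha)^2-4q^2R^2-2\varrho_\alpha ,
\]
so \(0<|q|\le|a_x|\) for large \(R\). The right side is a polynomial in
\(R\), whose discriminant is eight times
\begin{equation}\label{eq:disc}
 2q^2\big((e_a-b_\alpha)^2-2\varrho_\alpha\big)+\varrho_\alpha a_x^2 .
\end{equation}
If this is nonzero, the polynomial takes square values only on a set of
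density zero, by Hilbert's irreducibility theorem. Suppose that \(a\) is not
the hypotenuse of \(\alpha\). The free variable of the triangle containing
\(a\) moves \(e_a\) and enters no other triangle. Hence \eqref{eq:disc} is a
nonzero polynomial in the free variables. Suppose instead that
\(\alpha=(v,v';a)\) and \(\varrho_\alpha\ne0\). Then \eqref{eq:disc} vanishes
for at most one value of \(q^2\), and by (1) this value is \(v_y^2\). The sum
and the squared difference of \(k_x,k'_x\) then identify the pair up to
reflection.

It remains to choose a rational point of the cone off finitely many
hypersurfaces and to clear denominators. All conditions are homogeneous.
\end{proof}

\subsection{An orbit made of successive rotations}

Give each triangle a coupling \(g_\alpha>0\). Define the system
\(A'=\mathsf F(A)\) on \(\C^\V\) by letting each \(\alpha=(v,v';v'')\)
contribute
\begin{equation}\label{eq:model}
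 g_\alpha A_vA_{v'}\ \text{ to }A_{v''}',\qquad
 -g_\alpha A_{v''}\overline{A_{v'}}\ \text{ to }A_v',\qquad
 -g_\alpha A_{v''}\overline{A_v}\ \text{ to }A_{v'}' .
\end{equation}

\begin{lemma}\label{lem:orbit}
There are a nonempty open set \(\mathcal G\Subset(0,\infty)^\A\), constants
\(C,\sigma>0\), and a vector \(A^\infty\ge0\) whose support is the set of axial
vertices, with \(A^\infty_{v_d}=1\), such that the following holds. For every
\(g\in\mathcal G\) the system has a solution \(A^*\) with
\[
 |A^*(\tau)-A^\infty|\le Ce^{-\sigma\tau}\quad(\tau\ge0),\qquad
 \sum_v|v|^{2s}|A^*_v(0)|^2\le3\varepsilon P^{2s}.
\]
The real linear map \(D\mathsf F(A^\infty)\) is symmetric, and its negative
eigenvalues are at most \(-2\sigma\).
\end{lemma}
\begin{proof}
Fix a small \(\eta\in(0,1/2)\) and then a large \(\Lambda\). Let
\(\mathcal G\) consist of the couplings
\(g_j\in(\Lambda^{d-j},2\Lambda^{d-j})\) on \(\alpha_j\) and \(\rho_jg_j\) on
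\(\alpha_j^*\), with \(1/2<\rho_j<1\). Put \(\rho_d=0\). Given continuous
functions \(f_j:[0,\infty)\to[\eta/2,2]\), solve
\[
 \vartheta_j'=-g_jf_j\sin\vartheta_j,\qquad\vartheta_j(0)=\pi/2\qquad(1\le j\le d).
\]
The angles decrease to zero exponentially. Next solve the skew-symmetric
linear system
\[
 X_j'=-\vartheta_j'X_{j-1}+\vartheta_{j+1}'X_{j+1}\quad(0\le j\le d),\qquad
 X(\infty)=(0,\dots,0,1),
\]
omitting terms with undefined indices. Put
\(S_j\coloneqq(\sum_{i<j}X_i^2)^{1/2}\). Since \(|X|=1\) and
\((S_j^2)'=2\vartheta_j'X_{j-1}X_j\), we have
\(|(\arcsin S_j)'|\le|\vartheta_j'|\). Hence \(S_j\le\sin\vartheta_j\). Let
\(\widetilde f_j\) be the point of \([\eta/2,2]\) nearest to
\begin{equation}\label{eq:ratio}
 \big(S_j^2+\eta^2\sin^2(\rho_j\vartheta_j)\big)^{1/2}/\sin\vartheta_j .
\end{equation}
The map \(f\mapsto\widetilde f\) is continuous for locally uniform
convergence, and its image is locally equicontinuous. The
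Schauder--Tychonoff theorem gives a fixed point.

We claim that \(f_j\) equals \eqref{eq:ratio}. That ratio is at most
\(\sqrt2\), and for \(j<d\) it is at least \(\eta/2\). For \(j=d\), Duhamel's
formula for \(X_d+iX_{d-1}\) gives
\[
 |X_{d-1}-\sin\vartheta_d|\le\int_\tau^\infty|\vartheta_{d-1}'|S_d
 \le\vartheta_{d-1}\sin\vartheta_d .
\]
So the ratio is at least \(1/2\) once \(\vartheta_{d-1}\le1/2\). This takes a
time \(O(1/\Lambda)\), during which \(S_d\) and \(\vartheta_d\) vary by
\(O(1/\Lambda)\). The claim follows. Now put
\[
 A^*_{v_j}=X_j,\quad A^*_{q_j}=f_j\sin\vartheta_j,\quad
 A^*_{q_j^*}=\eta\sin(\rho_j\vartheta_j),\quad A^*_{a_j}=\eta\cos(\rho_j\vartheta_j).
\]
The equation for \(A^*_{q_j}>0\) follows by differentiating
\((A^*_{q_j})^2=S_j^2+\eta^2\sin^2(\rho_j\vartheta_j)\). The other equations
hold by construction.

As \(\Lambda\to\infty\), all but \(o(1)\) of the variation of \(\vartheta_j\)
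occurs in the interval \((\Lambda^{j-d-1/2},\Lambda^{j-d+1/2})\). These
intervals are disjoint. Going backwards in time, \(X\) therefore undergoes
successive quarter turns from position \(j\) to position \(j-1\). Hence
\(X(0)\to(1,0,\dots,0)\), uniformly in \(g\). Since \(|A^*_{q_j}|^2\le2\),
Proposition~\ref{prop:chain}(3) gives the bound at time zero.

Finally, \(D\mathsf F(A^\infty)\) acts only on the legs of the triangles with
axial hypotenuse. On each of these disjoint pairs it is symmetric, with
eigenvalues \(\pm g_\alpha A^\infty_{v''}\). Take \(\sigma\) small.
\end{proof}

\section{Insertion of a chain into the full flow}\label{sec:insertion}

For admissible \(V\), let \(\mathcal N(V,\delta,m)\) be the set of \(H^s\)
solutions \(Y\) with Fourier support in \(\Gamma_m\) such that
\[
 \|Y(t)-V(t)\|_s\le\delta(1+t),\qquad
 \dist_{H^{s_0}}(Y(t),\mathcal T(V))\le\delta\qquad(t\ge0).
\]
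A \emph{Green kernel} of a linear evolution equation is a family of operators
\(G(t,t')\), strongly continuous for \(t\ne t'\), which solves the equation
in \(t\) and jumps by the identity at \(t=t'\).

\begin{proposition}\label{prop:insertion}
Let \(V\) be admissible, \(\delta,H>0\), and \(m\ge1\) prime to five. There
are a multiple \(R\) of \(m\) prime to five, an admissible \(V'\), a solution
\(W\in\mathcal N(V,\delta,R)\), an integer \(K\ge1\) and constants
\(\beta,C>0\) with the following properties.
\begin{enumerate}
\item Every \(U\in\mathcal T(V')\) satisfies
\(\dist_{H^{s_0}}(U,\mathcal T(V))\le\delta\) and \(K^s|\widehat U(K,0)|\ge H/2\).
\item \(\|W(t)-V'(t)\|_s\le Ce^{-4\beta t}\) for \(t\ge0\).
\item Along every solution in \(\mathcal T(V')\), the linearized equation on
\(\Gamma_R\) has a Green kernel. Its norms on \(H^{s_0}\) and \(H^s\) are at
most \(Ce^{-4\beta(t-t')}\) for \(t>t'\), and at most \(Ce^{\beta(t'-t)}\) for
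\(t<t'\).
\end{enumerate}
\end{proposition}

The proof occupies this section. We first make the choices that do not
depend on \(R\). Take a chain with \(H\sqrt{3\varepsilon}\le\delta/4\), and
the data of Lemma~\ref{lem:orbit}. Take offsets for
\(N\coloneqq\lceil200(s+2)\rceil\). Apply Proposition~\ref{prop:harmonics} to
the actions of \(V\), with a tolerance that is small in terms of \(V\) and
\(\delta\). Finally multiply the offsets by \(\kappa\), so that
\(b(l_\alpha)=b_\alpha\) and \(\nu(l_\alpha)=\nu_\alpha\).

Now let \(R\to\infty\) through multiples of \(m\) that are prime to five and
satisfy Lemma~\ref{lem:offsets}(3). Constants are independent of \(R\)
unless they carry the subscript \(R\). Put
\[
 r\coloneqq H(RP)^{-s},\qquad\lambda\coloneqq R^{-0.005},\qquad L\coloneqq R^{0.9},\qquad
 \tau\coloneqq2r\lambda t,\qquad E\coloneqq e^{-\sigma\tau}.
\]
Thus \(r=o(R^{-1})\) and \(\lambda^{-4}/L=R^{-0.88}\). Dots and primes denote
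derivatives in \(t\) and \(\tau\). The frequencies \(k_v\in\Gamma_R\) are
called \emph{marked}. A frequency is \emph{low} if \(|k_x|<L\) and
\emph{high} otherwise, with projections \(\Plo\) and \(\Phigh\). All marked
frequencies are high.

For a label write \(\bb\coloneqq(b(l),0)\) and
\(|l|_*\coloneqq\sum_\alpha|l_{n_\alpha}|\). Call it \emph{short} if
\(|l|\le\lambda^{-1/|F|}\). Let \(\M\) be the group generated by the
\(l_\alpha\), and note that \(|\sum m_\alpha l_\alpha|_*=\sum|m_\alpha|\).

\subsection{The norm and the axial chart}

With \(C_0\coloneqq4\max_\V|v|^2\), put
\[
 \mathsf m(k)\coloneqq\max\Big(1,\frac{|k_x|}{C_0R},\frac{|k_y|}{C_0R}\Big),\qquad
 \|f\|_X\coloneqq\|\mathsf m^pf\|_{\ell^2(\Gamma_R)}\asymp\|f\|_0+R^{-p}\|f\|_p .
\]
Then \(\|f\|_{s'}\lesssim R^{s'}\|f\|_X\) for \(0\le s'\le p\). Multiplication
by a marked wave, or by a uniformly smooth axial function, is uniformly
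bounded on \(X\). Since \(\sum_{\Gamma_R}\mathsf m^{-2p}\lesssim R\), general
products satisfy
\begin{equation}\label{eq:product}
 \|f_1f_2\|_X\lesssim R^{1/2}\|f_1\|_X\|f_2\|_X .
\end{equation}

We shall meet real linear operators depending on \(\phi\in\T^F\) of the form
\begin{equation}\label{eq:class}
 (\mathsf Kf)_k=\sum_{l\in\Z^F}e^{-il\cdot\phi}
   \big(\mathsf K_l^+(k)f_{k-\bb}+\mathsf K_l^-(k)\overline{f_{\bb-k}}\big).
\end{equation}

\begin{lemma}\label{lem:chart}
Let \(z^\circ\) lie in a bounded subset of \(\C^F\), let
\(\|z-z^\circ\|_X\lesssim r\), and put \(U=\Psi(z)\). Then
\[
 \|U-\Psi(z^\circ)-\Phigh z\|_X\lesssim r/L+\|\Plo z-z^\circ\|_0 .
\]
The operator \(D\Phi(U)\) is uniformly bounded on \(X\). The operators
\(\Phigh(D\Phi(U)-\mathrm{Id})\) and \(\Plo D\Phi(U)\Phigh\) have norm
\(O(1/L)\) there.
\end{lemma}
\begin{proof}
We have \(\|z-z^\circ\|_{p-1}\lesssim rR^{p-1}\to0\), so \(z\) and \(U\) stay
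near compact subsets of \(H^{p-1}\). By (B2), the nonlinear parts of the
charts and of their differentials gain a factor \(1/R\) in the term
\(R^{-p}\|\cdot\|_p\) of the norm.

In \(L^2\), (B1) lets us evaluate the differentials at \(z^\circ\), with a
relative error \(O(r)\). Let \(\mathsf K(\phi)\) be either differential at
the point corresponding to \(e^{-i\phi}z^\circ\), minus the identity.
Translation covariance gives it the form \eqref{eq:class}. It is smooth in
\(\phi\) as an operator from \(H^1\) to \(H^2\), so
\(|\mathsf K_l^\pm(k)|\lesssim_j\bk l^{-j}\bk k^{-1}\) for every \(j\). Hence
\(\Phigh\mathsf K\) and \(\mathsf K\Phigh\) are \(O(1/L)\) on \(L^2\).
\end{proof}

\subsection{The transverse operator and the terminal torus}

Write \(\mathsf K=\mathcal O(\eta)\) if \(\mathsf K\) has the form
\eqref{eq:class} and, for every \(j\),
\[
 \sup_k|\mathsf K_l^\pm(k)|\lesssim_j\eta\,\bk l^{-j}\lambda^{\min(|l|_*,N)} .
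\]
These sizes multiply under composition and are unchanged by derivatives in
\(\phi\). They bound the operator norm on \(X\).

Let \(I_F=I^0+O(\lambda^2)\) and \(V_\phi\coloneqq\Psi(\sqrt{I_F}e^{-i\phi})\).
The coordinates \(z_{n_\alpha}\) are \(O(\lambda)\), and a monomial of degree
less than \(|l|_*\) in them cannot contribute to the label \(l\). Taylor's
formula in these coordinates therefore gives
\begin{equation}\label{eq:cl}
 |c_l(I_F)|\lesssim_j\bk l^{-j}\lambda^{\min(|l|_*,N)} .
\end{equation}

\begin{lemma}\label{lem:transverse}
Let \(\dot\phi=\omega\), with \(\omega\) in a bounded subset of \(\R^F\). There
is \(T(\phi)=\mathrm{Id}+\mathcal O(1/L)\) such that, on transverse fields,
\(w=T\widetilde w\) transforms
\[
 i\dot w=\big(-\Delta+2|V_\phi|^2-2\|V_\phi\|_0^2\big)w+V_\phi^2\bar w
\]
into \(i\dot{\widetilde w}=(-\Delta+Z+\mathcal O(R^{-s-2}))\widetilde w\).
The operator \(Z=\mathcal O(1)\) is complex linear and Hermitian, and it
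commutes with \(\Plo\) and \(\mathsf m\). Moreover \(Z\Phigh=\mathcal O(1/L)\)
is diagonal. Its entries \(d_k(\phi)\) depend continuously on \((I_F,\omega)\).
\end{lemma}
\begin{proof}
The equation is \(\dot w=(i\Delta+\mathsf A)w\) with a Hamiltonian operator
\(\mathsf A=\mathcal O(1)\). Call an entry of \(\mathsf A\) between \(k\) and
\(k'\) \emph{fast} if it is antilinear, or if \(|k_x^2-k_x'^2|\ge L\). The
commutator with \(i\Delta\) multiplies such an entry by a number of modulus
\(|k|^2+|k'|^2\ge2R^2\), respectively \(|k_x^2-k_x'^2|\). If the fast part is
\(\mathcal O(L^{-j})\), we can thus solve
\([i\Delta,\mathsf K]=-\mathsf A_{\rm fast}\) with a Hamiltonian
\(\mathsf K=\mathcal O(L^{-j-1})\). Conjugation by \(e^{\mathsf K}\) replaces
\(\mathsf A\) by the Hamiltonian operator
\[
 e^{-\mathsf K}(\mathsf A-\omega\cdot\partial_\phi)e^{\mathsf K}
 -\int_0^1e^{-\theta\mathsf K}\mathsf A_{\rm fast}e^{\theta\mathsf K}\,d\theta
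 =\mathsf A-\mathsf A_{\rm fast}+\mathcal O(L^{-j-1}).
\]
After finitely many steps the fast part is \(\mathcal O(R^{-s-2})\). The rest
is Hamiltonian and complex linear, hence skew-Hermitian. It preserves
\(k_y\), and its entries with a high end have \(k_x'=\pm k_x\). The minus sign
requires \(|b(l)|\ge2L\), so those entries are negligible. Finally, the
original potential has mean zero, so the diagonal is \(\mathcal O(1/L)\).
\end{proof}

The terminal actions \(I^*\) consist of a vector \(I_F\) as above, together
with the actions \((rA_v^\infty)^2\) at the marked axial frequencies. Put
\(\omega\coloneqq(n^2+\chi_n(I^*))_{n\in F}\) and
\[
 \varpi_v\coloneqq|k_v|^2+
 \begin{cases}\chi_{k_v}(I^*)&\text{if \(v\) is axial},\\
 \int_{\T^F}d_{k_v}(\phi)\,d\phi&\text{otherwise},\end{cases}
\]
with normalized measure. By (B3) at \(I_F\) and Lemmas~\ref{lem:analytic}
and~\ref{lem:transverse}, the shift \(\varpi_v-|k_v|^2\) is \(O(1/L)\) and
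continuous in \(I_F\). We need nothing more about it.

\begin{lemma}\label{lem:tuning}
One can choose \(I_F=I^0+O(\lambda^2)\), with \(I_{n_\alpha}\asymp\lambda^2\),
so that
\begin{enumerate}
\item the couplings \(g_\alpha\coloneqq|c_{l_\alpha}(I_F)|/\lambda\) belong to
\(\mathcal G\);
\item \(\dist(l\cdot\omega,\Z)\ge\lambda^4\) for every short \(l\notin\M\);
\item \(\varpi_v+\varpi_{v'}-\varpi_{v''}=l_\alpha\cdot\omega\) for every
\(\alpha=(v,v';v'')\in\A\).
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:harmonics}(4), there is \(I^1=I^0+O(\lambda^2)\)
with \(l_\alpha\cdot\chi(I^1)=0\) and with prescribed positive values of
\(I^1_{n_\alpha}/\lambda^2\). The function \(c_{l_\alpha}/\sqrt{I_{n_\alpha}}\)
is continuous and nonzero at \(I^0\). So we can prescribe these values in
such a way that (1) holds within a distance \(c\lambda^2\) of \(I^1\).

On the subspace \(\{\theta\in\R^F:l_\alpha\cdot\theta=0\text{ for all }\alpha\}\)
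use the coordinates other than the \(\theta_{n_\alpha}\). There
\(l\cdot\theta=(l-\sum l_{n_\alpha}l_\alpha)\cdot\theta\), which is a nonzero
integer form if \(l\notin\M\). In a cube of side \(c'\lambda^2\) about
\(\chi_F(I^1)\), the inequality \(\dist(l\cdot\theta,\Z)\ge2\lambda^4\) thus
fails on a proportion \(O(\lambda^2)\). There are \(O(\lambda^{-1})\) short
labels, so some \(\theta\) in the cube satisfies all these inequalities. Now
solve
\[
 \chi_F(I^*)=\theta+\sum_{\alpha=(v,v';v'')}
   (\varpi_v+\varpi_{v'}-\varpi_{v''}-\nu_\alpha)\mathbf1_{n_\alpha}.
\]
The sum is continuous in \(I_F\) and \(O(1/L)\), and
\(\chi_F(I^*)=\chi_F(I_F)+O(r^2)\). Since \(\chi_F\) is a local
diffeomorphism, Brouwer's theorem gives a solution within \(O(1/L)\) of the
preimage of \(\theta\). It has the three properties.
\end{proof}

Fix this \(I^*\), and let \(A^*\) be the orbit of Lemma~\ref{lem:orbit} for
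the couplings in (1). We adjust \(T\) once more. A label \(l\ne0\) occurring
in \(d_{k_v}(\phi)\) has \(b(l)=0\). If \(l\in\M\), then \(|l|_*>N\) by
Lemma~\ref{lem:offsets}(2). These labels, and those that are not short,
contribute \(O(R^{-s-2})\). The other labels have \(|l\cdot\omega|\ge\lambda^4\).
We remove them by multiplying the coordinate \(k_v\) by a phase depending on
\(\phi\). From now on
\begin{equation}\label{eq:T}
 T^{\pm1}=\mathrm{Id}+\mathcal O(R^{-0.88}),\qquad
 |k_v|^2+d_{k_v}=\varpi_v\quad\text{for transverse }v .
\end{equation}

\subsection{The resonant triads}

A \emph{triad} \((k,k';k'';l)\) consists of a short label with
\(\sum l_n=1\) and three frequencies in \(\Gamma_R\), not all axial, with
\(k+k'=k''+\bb\) and \(k,k'\ne\bb\). We call \(k,k'\) its legs. Its divisor is
\begin{equation}\label{eq:divisor}
 \Omega\coloneqq|k|^2+|k'|^2-|k''|^2-l\cdot\omega
 =b(l)^2-l\cdot\omega-2(k-\bb)\cdot(k'-\bb).
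\end{equation}
The triad is \emph{resonant} if \(|\Omega|<\lambda^4\), or if it has a low
member and \(|\Omega|<L\).

\begin{lemma}\label{lem:triads}
For large \(R\), a resonant triad with a marked member has one of the
following types, up to the order of its legs.
\begin{enumerate}
\item[(a)] It is \((k_v,k_{v'};k_{v''};l_\alpha)\), where \(\alpha=(v,v';v'')\in\A\).
\item[(b)] Only the leg \(k'\) is marked, \(k\) and \(k''\) are transverse,
and \(\mathsf m(k)=\mathsf m(k'')\).
\item[(c)] Only one member is marked. Either it is transverse and
\(|l|_*\ge1\), or it is axial and \(|l|_*\ge2\).
\item[(d)] \(|l|_*\ge N\).
\end{enumerate}
All triads of type \textup{(a)} are resonant.
\end{lemma}
\begin{proof}
Write \(b=b(l)\). Suppose first that one member is low. The other two have
horizontal components of order \(R\), and \eqref{eq:divisor} gives
\[
 (k_x-b)(k'_x-b)+k_yk'_y=O(L),\qquad k_yk'_y\in R^2\Z .
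\]
If the leg \(k\) is low, the first product is \(O(LR)\). Hence
\(k_yk'_y=0\), and then \(k_x=b\). As \(k\ne\bb\), the leg \(k'\) is axial and
\(k''_y=k_y\ne0\). Since \(5\mid b\) and \(k\in\Gamma_R\), we have
\(5\mid k''_y\). So \(k''\) is unmarked, and the triad has type (b).

If \(k''\) is low, let \(k'\) be marked. Then \(k_yk'_y=k_x'^2+O(LR)>0\). So all
three members are transverse and have \(\mathsf m=1\). If \(k\) were also
marked, two vertices would be perpendicular with a vertical sum, contrary to
Proposition~\ref{prop:chain}. Again the type is (b).

Now let all members be high. Lemma~\ref{lem:tuning}(2) gives \(l\in\M\), so
\(|l|_*\ge1\). By Lemma~\ref{lem:tuning}(3),
\(l\cdot\omega=\nu(l)+O(|l|/L)\). For such labels, resonance is therefore
equivalent to \eqref{eq:resonance} with \((b(l),\nu(l))\). We may assume
\(|l|_*<N\), so that \(l\) lies in a fixed finite set and
\begin{equation}\label{eq:bounded}
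 (k-\bb)\cdot(k'-\bb)=O(1).
\end{equation}

Suppose that two members are marked. Then the three members are
\(Rv,Rv',Rv''\) up to fixed horizontal offsets, with nonzero integer vectors
\(v,v',v''\). The coefficients of \(R^2\) and \(R\) in \eqref{eq:bounded} must
vanish. The first shows that \((v,v';v'')\) is a right triangle, hence some
\(\alpha\in\A\). The second is an affine function of \(b\) that vanishes at
\(b_\alpha\). Its slope is minus the horizontal component of the vertex
belonging to the third member, which is nonzero. Thus \(b=b_\alpha\), and
Lemma~\ref{lem:offsets}(2) gives \(l=l_\alpha\).

It remains to exclude a single marked member that is axial, with \(|l|_*=1\).
In that case \(l=l_\alpha\) for some \(\alpha\). If the marked member is a leg,
the left side of \eqref{eq:bounded} has modulus \(\gtrsim LR\). If it is
\(k''\), Lemma~\ref{lem:offsets}(3) shows that the legs are marked, or are
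reflections of marked transverse frequencies. Those reflections are not in
\(\Gamma_R\), because \(5\nmid Rv_y\).
\end{proof}

\subsection{The reduced equations}

Let \(u\) be an \(H^p\) solution supported in \(\Gamma_R\), and put \(U=P_0u\),
\(w=P_\perp u\). Then
\begin{align}
 i\dot U+U_{xx}-\mathsf N(U)&=f\coloneqq
   P_0\big(2U(|w|^2-\|w\|_0^2)+\bar Uw^2+|w|^2w\big),\label{eq:U}\\
 i\dot w+\Delta w&=2(|U|^2-\|u\|_0^2)w+U^2\bar w
   +P_\perp\big(2U|w|^2+\bar Uw^2+|w|^2w\big).\label{eq:w}
\end{align}
For \(z=\Phi(U)\) the first equation reads
\begin{equation}\label{eq:z}
 i\dot z_n=(n^2+\chi_n(I))z_n+i\big(D\Phi(U)[-if]\big)_n .
\end{equation}
Put \(\phi_n\coloneqq-\arg z_n\) for \(n\in F\), and
\(\xi\coloneqq\Phigh z+T(\phi)^{-1}w\). The field \(V_\phi\) and the coefficients
\(c_l\) always refer to the fixed actions of Lemma~\ref{lem:tuning}. We extend
\(Z\) to high axial frequencies by the diagonal entries \(\chi_n(I(t))\).

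To each triad we attach the two monomials
\begin{equation}\label{eq:monomials}
 \overline{c_l}\,e^{il\cdot\phi}\xi_k\xi_{k'}\ \text{ at the frequency }k'',\qquad
 2c_le^{-il\cdot\phi}\xi_{k''}\overline{\xi_{k'}}\ \text{ at the frequency }k .
\end{equation}
Let \(Q\) be the sum of all these monomials that have a marked input, and
\(Q_{\rm res}\) the part coming from resonant triads. Let \(B\) be the sum of
the nonresonant monomials of \(Q\), multiplied by \(-1/\Omega\) for the first
kind and by \(1/\Omega\) for the second. For a fixed label and marked input,
a monomial acts on its other input by a shift or a reflection. By
\eqref{eq:cl}, the quadratic maps \(Q\) and \(B\) on \(X\) thus have norms
\(O(1)\) and \(O(\lambda^{-4})\). Every monomial has a transverse input. Put
\[
 B_0\coloneqq P_0\Plo B,\qquad\zeta\coloneqq\xi+B-B_0 .
\]
On the ball \(\|\xi\|_X\le\lambda^5\), the map \(\xi\mapsto\zeta\) differs from
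the identity by a map of Lipschitz constant \(O(\lambda)\).

Next we choose phases \(\psi_v(t)\). For the \(v_j\) and \(a_j\), let
\(\dot\psi_v\) be the entry of \(-\Delta+Z\) at \(k_v\). Define the phases of
the \(q_j\), and then those of the \(q_j^*\), by
\begin{equation}\label{eq:phases}
 \psi_v+\psi_{v'}-\psi_{v''}=l_\alpha\cdot\phi-\arg c_{l_\alpha}-\pi/2,
 \qquad\alpha=(v,v';v'')\in\A .
\end{equation}
Write \(\zeta_{k_v}=re^{-i\psi_v}A_v\), and let \(rh\) be the unmarked part of
\(\zeta\). Finally put \(D\coloneqq\|\Plo(|z|-\sqrt{I^*})\|_0\).

\begin{lemma}\label{lem:reduced}
Suppose that on an interval \([\tau_1,S]\subset[0,\infty)\) we have
\begin{equation}\label{eq:bootstrap}
 \|\xi\|_X\le\lambda^5,\qquad|A-A^*|+\|h\|_X\le R^{-0.7}E,\qquad D\le rR^{-0.85}E,
\end{equation}
and that \(D(S)=0\). Then on this interval
\begin{gather}
 \|\xi\|_X\lesssim r,\qquad D\lesssim rR^{-0.87}E,\qquad
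 |\dot\phi-\omega|\lesssim rR^{-0.85}E,\label{eq:improved}\\
 |A'-\mathsf F(A)|\lesssim R^{-0.8}E,\qquad
 \big|\|h\|_X'\big|\lesssim(E+\lambda)\|h\|_X+R^{-0.8}E .\label{eq:reduced}
\end{gather}
\end{lemma}
\begin{proof}
\emph{Sizes.}
We have \(\|\zeta\|_X\lesssim r\) and \(\|P_\perp\zeta\|_X\lesssim rE\). The same
bounds follow for \(\xi\), and \(\|B\|_X\lesssim\lambda^{-4}r^2E\). In
particular the unmarked part of \(\xi\) is \(O_X(rR^{-0.7}E)\).
Lemma~\ref{lem:chart} and \eqref{eq:T} give
\begin{equation}\label{eq:reconstruct}
 U=V_\phi+P_0\xi+O_X(rR^{-0.85}),\qquad w=P_\perp\xi+O_X(rR^{-0.88}E).
\end{equation}
By \eqref{eq:product}, multiplication by \(U-V_\phi\) has norm \(O(r)\) on
\(X\), and multiplication by \(w\) has norm \(O(rE)\). Thus
\(\|f\|_X\lesssim r^2E\). Also \(\|I-I^*\|_{\ell^1}\lesssim rR^{-0.85}E\), and
\(|z_n|\gtrsim\lambda\) on \(F\). Hence \eqref{eq:z} gives the bound on
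\(\dot\phi\), and \(Z\Phigh=O(1/L)\) on the axis as well. By
Lemma~\ref{lem:tuning}(3) and \eqref{eq:phases},
\begin{equation}\label{eq:detuning}
 |\dot\psi_v-\varpi_v|\lesssim rR^{-0.85}E\qquad(v\in\V).
\end{equation}

\emph{The equation for \(\xi\).}
Insert \eqref{eq:reconstruct} in \eqref{eq:U} and \eqref{eq:w}. The terms
quadratic in \(\xi\) with short labels are exactly the monomials
\eqref{eq:monomials}; the subtraction of \(\|w\|_0^2\) in \(f\) removes the
case \(k=\bb\). The other labels are negligible by \eqref{eq:cl}. The monomials
with two unmarked inputs total \(O_X(R^{1/2}r^2R^{-1.4}E)\), by
\eqref{eq:product}. The cubic terms are \(O_X(r^3E)\). Consequently
\begin{equation}\label{eq:f}
 f=P_0Q+O_X(r^2R^{-0.88}E).
\end{equation}
In \eqref{eq:w} the remainder of \(U\) in \eqref{eq:reconstruct}, and the
difference \(\|u\|_0^2-\|V_\phi\|_0^2=O(rR^{-0.85})\), are multiplied by \(w\).
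Apply Lemma~\ref{lem:transverse} and \eqref{eq:T} to \(w\), and
Lemma~\ref{lem:chart} to \eqref{eq:z}. With \(\Pi\coloneqq\mathrm{Id}-P_0\Plo\)
we obtain
\begin{equation}\label{eq:xi}
 i\dot\xi=(-\Delta+Z)\xi+\Pi Q+O_X(r^2R^{-0.85}E).
\end{equation}

\emph{Removal of the nonresonant terms.}
If \(\xi\) evolved freely and \(\dot\phi=\omega\), we would have
\((i\partial_t+\Delta)B=Q_{\rm res}-Q\). The terms of \eqref{eq:xi} after
\((-\Delta+Z)\xi\) add \(O_X(\lambda^{-4}r^3E)\), and the difference
\(\dot\phi-\omega\) adds less. Now let \(Z\) act on an input or on the output
of \(B\). At a high frequency this costs \(\lambda^{-4}L^{-1}r^2E\). At a low
frequency \(Z\) is only bounded, but then \(|\Omega|\ge L\), so the cost is
\(L^{-1}r^2E\). Therefore
\begin{equation}\label{eq:B}
 (i\partial_t+\Delta)B=Q_{\rm res}-Q+O_X(r^2R^{-0.88}E),\qquad
 Z\Pi B=O_X(r^2R^{-0.88}E).
\end{equation}
We may evaluate \(Q_{\rm res}\) at \(\zeta\), with an error
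\(O_X(\lambda^{-4}r^3E)\). This gives
\[
 i\dot\zeta=(-\Delta+Z)\zeta+\Pi Q_{\rm res}(\zeta)+O_X(r^2R^{-0.85}E).
\]

We sort the terms by Lemma~\ref{lem:triads}. Type (d) is negligible by
\eqref{eq:cl}. Of the other types only (a) has both a marked input and a
marked output. By \eqref{eq:phases} it produces the vector field
\eqref{eq:model}. Together with \eqref{eq:detuning}, this proves the first
estimate in \eqref{eq:reduced}. In the equation for \(h\), the two monomials
of type (b) form a Hermitian operator commuting with \(\mathsf m\). Like
\(-\Delta+Z\), it does not change \(\|h\|_X\). Type (c) gives an operator of
norm \(O(r\lambda E+r\lambda^2)\), by \eqref{eq:cl}. This proves the second
estimate.

\emph{The low axial actions.}
Triads of types (a)--(c) have no low axial member, as the proof of
Lemma~\ref{lem:triads} shows. By \eqref{eq:f} and \eqref{eq:B}, the field
\(\widetilde U\coloneqq U+B_0\) therefore satisfies
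\[
 i\dot{\widetilde U}+\widetilde U_{xx}-\mathsf N(\widetilde U)
 =\Phigh f+O_{L^2}(r^2R^{-0.88}E).
\]
Here we used \(\|B_0\|_X\lesssim r^2E/L\) and the boundedness of
\(U,\widetilde U\) in \(L^\infty\). Apply \(\Phi\) as in \eqref{eq:z}, and use
the bound on \(\Plo D\Phi\,\Phigh\). The vector of moduli of
\(\Plo\Phi(\widetilde U)\) then moves in \(\ell^2\) with speed
\(O(r^2R^{-0.88}E)\). Integration from the terminal time gives
\(D\lesssim r\lambda^{-1}R^{-0.88}E\).
\end{proof}

\subsection{Shooting from infinity}

We prove parts (1) and (2) of Proposition~\ref{prop:insertion} by
Wa\.zewski's retraction argument \cite{Wazewski}. Write
\(A-A^*=\mathsf a_-+\mathsf a_+\), where \(\mathsf a_-\) lies in the negative
spectral subspace of \(D\mathsf F(A^\infty)\) and \(\mathsf a_+\) in its
orthogonal complement. Put \(\mathsf n\coloneqq|\mathsf a_+|+\|h\|_X\) and
\(\rho\coloneqq R^{-3/4}\). By \eqref{eq:reduced} there is \(\tau_0\),
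independent of large \(R\), such that
\begin{equation}\label{eq:cone}
 |\mathsf a_-|'\le-2\sigma|\mathsf a_-|+\tfrac12\sigma\rho E,\qquad
 \mathsf n'\ge-\tfrac12\sigma\rho E
\end{equation}
whenever \(\tau\ge\tau_0\), Lemma~\ref{lem:reduced} applies, and
\(|\mathsf a_-|,\mathsf n\le\rho E\).

Let \(\phi^0\in\T^F\) extend the initial angles of \(V\), and fix \(S>\tau_0\).
At \(\tau=S\), set the free phases \(\psi_v\) equal to zero and prescribe
\[
 \Plo z=\sqrt{I_F}\,e^{-i(\phi^0+\omega t)},\qquad\mathsf n=0,\qquad
 \mathsf a_-=\rho E(S)\theta,\quad|\theta|\le1 .
\]
These data determine a solution, which depends continuously on \(\theta\).
Follow it backwards as long as \(\tau\ge\tau_0\) and \(|\mathsf a_-|\le\rho E\).
By continuity, \eqref{eq:improved} and \eqref{eq:cone} keep
\eqref{eq:bootstrap} strict and give \(\mathsf n\le\rho E/2\). If
\(|\mathsf a_-|=\rho E\), then \((|\mathsf a_-|/E)'<0\), so the solution crosses
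this boundary transversally. Suppose that this happened at some \(\tau>\tau_0\)
for every \(\theta\). The value of \(\mathsf a_-/(\rho E)\) at the first crossing
would then be a continuous retraction of the unit ball onto its sphere,
which is impossible. So one solution \(u_S\) reaches \(\tau_0\). On
\([0,\tau_0]\), Gronwall's inequality in \eqref{eq:reduced} gives
\(|A-A^*|+\|h\|_X\lesssim\rho\). Thus \eqref{eq:bootstrap} holds on \([0,S]\).

On this interval \eqref{eq:improved} and \eqref{eq:reconstruct} give
\[
 u_S=V_{\phi}+r\sum_ve^{-i\psi_v}A_v^*(\tau)e^{ik_v\cdot(x,y)}+O_X(rR^{-0.7}),
 \qquad\phi=\phi^0+\omega t+o(1).
\]
The remainder is \(o(1)\) in \(H^s\), and the sum is \(o(1)\) in \(H^{s_0}\). By
Lemma~\ref{lem:orbit}, the \(H^s\) norm of the sum is at most
\(H\sqrt{3\varepsilon}+o(1)+Cr\lambda t\). The map \(\Psi\) is Lipschitz in
\(H^p\) near the torus of \(V\), and \(\chi\) is Lipschitz. So, if the tolerance
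in Proposition~\ref{prop:harmonics} is small and \(R\) is large, \(V_\phi\) is
within \(\delta/4\) of \(\mathcal T(V)\) and within \(\delta(1+t)/4\) of \(V(t)\) in
\(H^s\). Hence \(u_S\) satisfies the inequalities defining
\(\mathcal N(V,\delta,R)\) for \(\tau\le S\).

The torus \(\mathcal T'\) with actions \(I^*\) consists of admissible
solutions. By Lemma~\ref{lem:chart}, its points are
\(V_\phi+\Phigh z+O_X(r/L)\). This proves (1), with \((K,0)=k_{v_d}\).

At \(\tau=S\) the field \(u_S\) is within \(C_RE(S)\) of a solution \(V'_S\) on
\(\mathcal T'\). For \(n\) in the support of \(I^*\), \eqref{eq:z} shows that the
derivative of \(e^{i(n^2+\chi_n(I^*))t}z_n\) is \(O_R(E)\). The remaining
coordinates and \(w\) are \(O_R(E)\) in \(H^p\). Therefore
\(\|u_S-V'_S\|_p\le C_RE\) on \([0,S]\), uniformly in \(S\). Fix \(R\) and let
\(S\to\infty\) along a sequence on which \(u_S(0)\) and \(V'_S(0)\) converge in
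\(H^{s_0}\). The solutions converge in \(H^{s_0}\) at each time. By lower
semicontinuity the limits \(W,V'\) satisfy \(W\in\mathcal N(V,\delta,R)\) and
(2), with \(4\beta=2r\lambda\sigma\).

\subsection{The linearized equation on the terminal torus}

Along a solution on \(\mathcal T'\), the linearized equation splits into an
axial and a transverse part. In Birkhoff coordinates the axial propagator is
a rotation composed with a shear of finite rank. By (B1), (B2) and
interpolation, its norm on \(H^{s'}\), \(0\le s'\le p\), is at most
\(C_R\bk{t-t'}\). For this part we take the kernel supported in \(t<t'\).

For the transverse part we repeat the computation of
Lemma~\ref{lem:reduced}. We keep only the terms linear in \(w\), that is, the
monomials with one marked axial input and one transverse input. Now
\(\dot\phi=\omega\), and the axial amplitudes equal \(A^\infty\) for suitable
constants in the \(\psi_v\). The remainder of \(U\) in \eqref{eq:reconstruct}
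is \(O_X(r/L)\), so as a multiplier it has norm \(O(R^{1/2}r/L)\). The other
errors are operators of norm \(O(rR^{-0.88})\), and type (c) has norm
\(O(r\lambda^2)\). All these bounds also hold on \(L^2\), hence with the weight
\(\mathsf m^{s'}\) for \(0\le s'\le p\). A bounded change of variables with
bounded inverse thus gives
\[
 (A_\perp,h)'=\big(D\mathsf F(A^\infty)A_\perp,\,-i\mathsf H(\tau)h\big)
   +O(\lambda)(A_\perp,h).
\]
Here \(A_\perp\) collects the transverse amplitudes, and \(\mathsf H\) is
Hermitian and commutes with \(\mathsf m\).

Without the last term, integrate forwards on the negative spectral subspace
and backwards on its complement. The resulting kernel \(G_0\) is bounded by
\(e^{-\sigma(\tau-\tau')-\sigma|\tau-\tau'|}\). For small \(\lambda\), the
Neumann series in \(G_0\) and the last term converges to a Green kernel
bounded by \(Ce^{-\sigma(\tau-\tau')-\frac34\sigma|\tau-\tau'|}\). At fixed
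\(R\) the weight \(\mathsf m^{s'}\) defines \(H^{s'}\). This proves (3) and
completes the proof of Proposition~\ref{prop:insertion}.

\section{Passage to a single trajectory}\label{sec:limit}

\subsection{Attaching an earlier transfer}

Later transfers produce solutions that stay near \(\mathcal T(V')\) but drift
along it. We show that the transfer \(W\) can be attached to any such
solution. The linear step is a version of the classical persistence of
exponential dichotomies; compare \cite[\S7.6]{Henry}.

\begin{proposition}\label{prop:attach}
In the setting of Proposition~\ref{prop:insertion} there are \(\delta',C'>0\)
with the following property. For every \(Y\in\mathcal N(V',\delta',R)\) there
is \(\widetilde Y\in\mathcal N(V,4\delta,R)\) such that
\(\|\widetilde Y(t)-Y(t)\|_s\le C'e^{-2\beta t}\) for \(t\ge0\).
\end{proposition}
\begin{proof}
All fields are supported in \(\Gamma_R\), and \(R\) is fixed. Put
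\(\mathsf R\coloneqq-i\mathsf N\) and
\(\mathcal L_Y\coloneqq\partial_t-i\Delta-D\mathsf R(Y)\). For continuous paths
on \([t_0,\infty)\) and \(\Lambda\ge1\), use the norm
\[
 \|f\|_*\coloneqq\sup_te^{2\beta t}\|f(t)\|_s+\Lambda\sup_te^{3\beta t}\|f(t)\|_{s_0}.
\]
Suppose that \(Y_1,Y_2\) are bounded in \(H^{s_0}\) and are \(O(1+t)\) in
\(H^s\). The tame product estimate shows that
\(\mathsf D\coloneqq D\mathsf R(Y_1)-D\mathsf R(Y_2)\) satisfies
\begin{equation}\label{eq:tame}
\begin{aligned}
 \|\mathsf Df\|_{s_0}&\lesssim\|Y_1-Y_2\|_{s_0}\|f\|_{s_0},\\
 \|\mathsf Df\|_s&\lesssim\|Y_1-Y_2\|_{s_0}\|f\|_s+e^{\beta t}\|f\|_{s_0}.
\end{aligned}
\end{equation}
Its norm for \(\|\cdot\|_*\) is therefore
\(O(\sup_t\|Y_1-Y_2\|_{s_0}+\Lambda^{-1})\).

We first invert \(\mathcal L_Y\). For each integer \(j\ge0\), choose a solution
\(U_j\) on \(\mathcal T(V')\) with \(\|Y(j)-U_j(j)\|_{s_0}\le\delta'\), and let
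\(G_j\) be its Green kernel. For any fixed \(\Theta\ge1\), Gronwall's inequality
gives \(\|Y(t)-U_j(t)\|_{s_0}\le C_\Theta\delta'\) when \(t\ge0\) and
\(|t-j|\le\Theta+1\). Take \(\varphi\in C_c^\infty(-1,1)\) with
\(\varphi(0)=1\), and put
\[
 \mathcal Jf(t)\coloneqq\int_{t_0}^\infty\varphi\Big(\frac{t-t'}\Theta\Big)
   G_{\lfloor t'\rfloor}(t,t')f(t')\,dt' .
\]
By Proposition~\ref{prop:insertion}(3), \(\mathcal J\) is bounded for
\(\|\cdot\|_*\), uniformly in all parameters. The operator
\(\mathcal L_Y\mathcal J-\mathrm{Id}\) has the kernel
\[
 \big[\Theta^{-1}\varphi'+\varphi\,\big(D\mathsf R(U_{\lfloor t'\rfloor})-D\mathsf R(Y)\big)\big]
 G_{\lfloor t'\rfloor}(t,t').
\]
By \eqref{eq:tame} its norm is \(O(\Theta^{-1}+\Lambda^{-1}+C_\Theta\delta')\).
For large \(\Theta,\Lambda\) and small \(\delta'\), a Neumann series thus gives
a uniformly bounded right inverse \(\mathcal J_Y\) of \(\mathcal L_Y\).

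Put \(\mathsf d\coloneqq W-V'\). The field \(\widetilde Y\coloneqq Y+\mathsf d+f\) is a
solution on \([t_0,\infty)\) provided that
\[
 f=\mathcal J_Y\big[\mathsf R(Y+\mathsf d+f)-\mathsf R(Y)-D\mathsf R(Y)f
   -\mathsf R(V'+\mathsf d)+\mathsf R(V')\big].
\]
At \(f=0\), every term in the bracket contains both \(\mathsf d\) and \(Y-V'\).
Its \(H^s\) norm is \(O(\delta'(1+t)e^{-4\beta t})\), so its norm
\(\|\cdot\|_*\) is \(O(\Lambda\delta')\). By \eqref{eq:tame}, the bracket has
Lipschitz constant \(O(e^{-3\beta t_0}+\Lambda^{-1})\) on the unit ball. Fix
\(\Lambda\) and \(t_0\) large. For small \(\delta'\) the contraction principle
gives a solution with \(\|f\|_*=O(\delta')\).

Extend \(\widetilde Y\) backwards to time zero. Since
\(\widetilde Y(t_0)-W(t_0)=O(\delta')\) in \(H^s\), continuous dependence on
\([0,t_0]\) shows that \(f=\widetilde Y-Y-\mathsf d\) satisfies
\[
 \sup_{t\ge0}e^{2\beta t}\|f(t)\|_s\longrightarrow0\qquad(\delta'\to0),
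\]
uniformly in \(Y\). This gives the decay of \(\widetilde Y-Y\). From
\(\widetilde Y=W+(Y-V')+f\) we get \(\|\widetilde Y-V\|_s\le4\delta(1+t)\). The
same identity bounds the distance to \(\mathcal T(V)\) up to a fixed time,
chosen so that \(\|\mathsf d\|_s\le\delta\) afterwards. For later times use
\(\widetilde Y=Y+\mathsf d+f\) and Proposition~\ref{prop:insertion}(1).
\end{proof}

\subsection{Choice of the datum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(V_0\) be an admissible solution whose datum is a nonzero constant of
modulus at most \(\delta/2\). Put \(\delta_0=\delta/2\) and \(R_0=1\). Given
\(V_{j-1},\delta_{j-1},R_{j-1}\), apply Proposition~\ref{prop:insertion} with
\(m=R_{j-1}\), tolerance \(\delta_{j-1}/4\) and \(H=2j+4\). We obtain
\(V_j,R_j,K_j,\beta_j\). Let \(\delta_j,C_j\) be the constants of
Proposition~\ref{prop:attach}, with \(\delta_j\) decreased so that
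\(\delta_jK_j^s\le1\). Write \(\mathcal N_j\coloneqq\mathcal N(V_j,\delta_j,R_j)\),
and choose times \(t_j\ge0\) with \(\sum_{i\le j}C_ie^{-2\beta_it_j}\le1\).

Fix \(n\). Starting from \(Y_n\coloneqq V_n\in\mathcal N_n\), apply
Proposition~\ref{prop:attach} repeatedly. Since
\(\Gamma_{R_j}\subset\Gamma_{R_{j-1}}\), this gives \(Y_j\in\mathcal N_j\) for
\(j=n-1,\dots,0\), with
\(\|Y_{j-1}(t)-Y_j(t)\|_s\le C_je^{-2\beta_jt}\). Put \(u_n\coloneqq Y_0\), so that
\(\|u_n(0)\|_s\le\delta\). For \(1\le j\le n\), the solution \(Y_j\) stays
within \(\delta_j\) of \(\mathcal T(V_j)\) in \(H^{s_0}\). Moreover
\(\|u_n(t)-Y_j(t)\|_s\le1\) for \(t\ge t_j\). Hence
\begin{equation}\label{eq:final}
 K_j^s|\widehat{u_n}((K_j,0),t)|\ge(j+2)-1-1=j\qquad(t\ge t_j).
\end{equation}

A subsequence of the data \(u_n(0)\) converges weakly in \(H^s\), and strongly
in \(H^{s_0}\), to a datum of \(H^s\) norm at most \(\delta\). Let \(u\) be its
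solution. By continuity of the flow on \(H^{s_0}\), \(u\) satisfies
\eqref{eq:final} for every \(j\). Thus \(\|u(t)\|_s\ge j\) for all \(t\ge t_j\).
Undoing the gauge changes neither the datum nor the norms.
\end{proof}

\end{document}
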